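\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\IK}{\operatorname{IK}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
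\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\allowdisplaybreaks[1]
\title[Inverted Kloosterman sums over arbitrary extensions]{Distinctness of inverted Kloosterman sums over extensions of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We consider the $(d-1)$-dimensional inverted Kloosterman sums over $\F_{p^r}$ for arbitrary $d\ge2$ and $r\ge1$, with no congruence condition on $p$. If $p>C_d\,r(2d-2)^{2r}$, or if $p>(2(2d-2)^{2r}+1)^2$, then two sums agree only for Frobenius conjugate parameters, and the algebraic degree of each sum is given by an explicit formula. For every odd $p$, the same conclusions hold outside a set of at most $r^{2r}\exp(C_dr\sqrt{\log p})$ parameters. They therefore hold for almost all parameters once $p$ is large and exceeds $r^{2+\varepsilon}$. The main tools are a zero estimate in characteristic $p$, obtained from the $p$-curvature of a hypergeometric equation, and a dimension bound for varieties defined by power sums.
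\end{abstract}
\maketitle

\section{Introduction}
Fix an odd prime $p$ and a power $q=p^r$, and let $\psi(x)=\zeta_p^{\Tr(x)}$ be the canonical additive character of $\F_q$. To an integer $d\ge2$ and a parameter $b\in\F_q^\times$ one attaches the inverted Kloosterman sum
\[
 \IK_{d-1}(q,b)=
 \sum_{\substack{x_1\cdots x_d=b\\x_1+\cdots+x_d\ne0}}
 \psi\!\left(\frac1{x_1+\cdots+x_d}\right)\in\Z[\zeta_p].
\]
These sums were proposed by Katz~\cite{Knote} and estimated in~\cite{LWfields,FW}. Lin and Wan~\cite{LWdegree} showed that their degree over $\Q$ is $(p-1)/\gcd(d,p-1)$ when $r=1$, and raised the problem for $r>1$.

The problem is governed by the identities
\begin{equation}\label{eq:sym}
 \IK_{d-1}(q,b^p)=\IK_{d-1}(q,b),\qquad
 \sigma_a\IK_{d-1}(q,b)=\IK_{d-1}(q,ba^{-d}),
\end{equation}
where $a\in\F_p^\times$ and $\sigma_a(\zeta_p)=\zeta_p^a$. Call $b$ \emph{exceptional} if $\IK_{d-1}(q,b)=\IK_{d-1}(q,c)$ for some $c\in\F_q^\times$ that is not Frobenius conjugate to $b$. Let $\cX_d(q)$ be the set of exceptional parameters. Kyselov~\cite{Ky} proved that $\cX_d(q)$ is empty in two situations, both with $p\equiv1\pmod d$. In the first, $r=2$, $p>2d+1$ and $p\nmid 2(d+1)^d-\binom{2d}d^2$. In the second, $d=3$, $2\le r\le5$ and $p>3r+1$.

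Our results apply to every $d$, every $r$ and every residue class of $p$. If $X^s+c_1X^{s-1}+\cdots+c_s$ is the minimal polynomial of $b$ over $\F_p$, put $g_b=\gcd\{j:c_j\ne0\}$, as in~\cite{Ky}.

\begin{theorem}[Complete distinctness]\label{thm:all}
For each $d\ge2$ there is a constant $C_d$ with the following property. Let $r\ge1$, and assume at least one of the inequalities
\[
 \textup{(a)}\quad p>\bigl(2(2d-2)^{2r}+1\bigr)^2,\qquad\qquad
 \textup{(b)}\quad p>C_d\,r\,(2d-2)^{2r}.
\]
Then, for all $b,c\in\F_q^\times$,
\[
 \IK_{d-1}(q,b)=\IK_{d-1}(q,c)\quad\Longleftrightarrow\quad
 c=b^{p^j}\text{ for some }0\le j<r,
\]
and
\begin{equation}\label{eq:degree}
 \deg\IK_{d-1}(q,b)=\frac{p-1}{\gcd(dg_b,p-1)}.
\end{equation}
\end{theorem}

Thus, for given $d$ and $r$, the question of Lin and Wan is settled for all but finitely many primes. The second theorem reaches primes that are only polynomially large in $r$.

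\begin{theorem}[Exceptional parameters]\label{thm:most}
For each $d\ge2$ there is a constant $C_d$ such that, for every odd prime $p$ and every $r\ge2$,
\begin{equation}\label{eq:most}
 \#\cX_d(q)\le r^{2r}\exp\bigl(C_d\,r\sqrt{\log p}\bigr)
 \qquad\text{and}\qquad
 \#\cX_d(q)\le r^{C_dr}.
\end{equation}
Formula~\eqref{eq:degree} holds for every $b\notin\cX_d(q)$.
\end{theorem}

The first bound equals $q^{\eta}$ with $\eta=2\log r/\log p+C_d/\sqrt{\log p}$. It saves a power of $q$ when $p\ge r^{2+\varepsilon}$ and $p$ is large in terms of $d$ and $\varepsilon$. It is $q^{o(1)}$ when $\log r/\log p\to0$. The second bound does not depend on $p$.

For classical Kloosterman sums in $d$ variables with fixed product, Fisher~\cite{Fisher} proved distinctness for $p>(2d^{2r}+1)^2$. His referee conjectured that $p\ge dr$ suffices, and Wan~\cite{Wan} obtained this for primes not dividing certain explicit integers; see also~\cite{KRV,Lin}. By analogy one expects $\cX_d(q)$ to be empty whenever $p>d(r+1)$. We do not prove this. In the two cases treated in~\cite{Ky}, that paper reaches small primes not covered by Theorem~\ref{thm:all}. Our constants $C_d$ are not explicit, because the proof uses the Lefschetz principle.

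We start from the method of~\cite{Wan,Ky}. Equality of two sums gives congruences $\lambda_j\Tr(b^{-j})=\lambda_j\Tr(c^{-j})$, where $\lambda_j$ is the $j$th coefficient of the logarithm of a hypergeometric series. The difficulty is that $\lambda_j$ may vanish modulo $p$. We prove that many $\lambda_j$ survive, even on the support of any short linear recurrence sequence. The proof combines the determinant method of Shidlovskii~\cite{Sh} with Katz's principle~\cite{Kconj} that the $p$-curvature lies in the Lie algebra of the differential Galois group. We then show that a large family of coincidences would produce a short recurrence sequence violating this estimate. Part~(a) of Theorem~\ref{thm:all} is proved separately, by Fisher's $\ell$-adic strategy; see~\cite{Wan26} for another recent use of it.

Section~\ref{sec:gauss} extends the carry analysis of~\cite{Ky} to all residue classes. Section~\ref{sec:sheaves} contains the $\ell$-adic argument, Section~\ref{sec:zero} the zero estimate, and Section~\ref{sec:dim} the dimension bound. The two theorems are deduced in Section~\ref{sec:main}. Section~\ref{sec:cons} collects consequences, including degree formulas with no restriction on $r$.

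\subsection*{Notation}
We write $\Tr$ and $\Nm$ for the trace and norm from $\F_q$ to $\F_p$, and $(x)_j=x(x+1)\cdots(x+j-1)$. We put $D=2d-2$ and $\theta=T\,\frac{\mathrm d}{\mathrm dT}$. For $p>d$, the integers $h$ and $\nu$ are defined by
\[
 p=dh+\nu,\qquad 1\le\nu\le d-1.
\]
The letter $C$ denotes a positive constant depending only on $d$, which may change from line to line.

\section{Gauss sums and cyclic carries}\label{sec:gauss}
Assume that $p>d$, and let $G(\chi)=\sum_{x\ne0}\chi(x)\psi(x)$. By~\cite[\S2]{LWdegree},
\begin{equation}\label{eq:gauss}
 q(q-1)\IK_{d-1}(q,b)=-(q-1)^d+\sum_{\chi}\chi^d(-1)\chi^{-1}(b)G(\chi^{-d})^2G(\chi)^d,
\end{equation}
where $\chi$ runs over all characters of $\F_q^\times$. Let $\Z_q$ be the ring of Witt vectors of $\F_q$ and $\omega$ the Teichm\"uller character. Choose $\pi$ with $\pi^{p-1}=-p$ and $\pi\equiv\zeta_p-1\pmod{\pi^2}$, and normalize valuations by $v(\pi)=1$. If $0\le m<q-1$ has base-$p$ digits $m_0,\ldots,m_{r-1}$ with sum $s(m)$, the Gross--Koblitz formula~\cite{GK} gives
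\begin{equation}\label{eq:stick}
 \pi^{-s(m)}G(\omega^{-m})\in-\frac1{m_0!\cdots m_{r-1}!}+p\Z_q.
\end{equation}
For $0<m<q-1$, let $u\in\{0,\ldots,q-2\}$ be congruent to $-dm$ modulo $q-1$. The term $\chi=\omega^{-m}$ of~\eqref{eq:gauss} then has valuation $W(m)=2s(u)+d\,s(m)$. Put $B=r(p+\nu-2)$.

\begin{lemma}[Cyclic carries]\label{lem:carry}
Either $W(m)\ge B+dh-1$, or there are integers $j_i\ge0$ such that
\begin{equation}\label{eq:digits}
 m_i=h-j_i,\qquad u_i=\nu-1+dj_i,\qquad W(m)=B+d\textstyle\sum_ij_i.
\end{equation}
Every tuple of nonnegative integers $j_i$ with sum less than $h$ arises in this way from exactly one $m$.
\end{lemma}
\begin{proof}
Put $t=q-1-u$ and $c_{-1}=(dm-t)/(q-1)\ge0$, so that $dm+c_{-1}=t+c_{-1}q$. Multiplying $m$ by $d$ in base $p$, with initial carry $c_{-1}$, gives carries $c_i\ge0$ with
\[
 dm_i+c_{i-1}=p-1-u_i+pc_i,\qquad c_{r-1}=c_{-1}.
\]
Let $\kappa=c_0+\cdots+c_{r-1}$. Adding these equations gives $W(m)=r(p-1)+s(u)+(p-1)\kappa$.

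If $c_i=0$, then $m_i\le h$ and $u_i=\nu-1-c_{i-1}+d(h-m_i)$. If $c_i\ge1$, we use only $u_i\ge0$. In both cases $u_i\ge(\nu-1)(1-c_i)-c_{i-1}$. Hence $s(u)\ge r(\nu-1)-\nu\kappa$, and
\[
 W(m)\ge B+(p-1-\nu)\kappa=B+(dh-1)\kappa.
\]
This settles the case $\kappa\ge1$, while $\kappa=0$ gives~\eqref{eq:digits}. Conversely, digits $m_i\in\{1,\ldots,h\}$ define an integer $0<m<q-1$ for which no carry occurs.
\end{proof}

Define rational numbers $a_j$ and $\lambda_j$, depending on $d$ and $\nu$, by
\begin{equation}\label{eq:f}
 f(T)=\sum_{j\ge0}a_jT^j,\qquad a_j=\frac{(\nu/d)_j^{\,d}}{(\nu)_{dj}^{\,2}},\qquad
 \log f(T)=\sum_{j\ge1}\lambda_jT^j.
\end{equation}
They are $p$-integral for $j<h$. In characteristic $p$ we always regard $f$ as a series modulo $T^h$.

\begin{proposition}[Power traces]\label{prop:traces}
If $\IK_{d-1}(q,b)=\IK_{d-1}(q,c)$, then $\Nm(b)^h=\Nm(c)^h$ and
\begin{gather}
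 \prod_{i=0}^{r-1}f(b^{-p^i}T)\equiv\prod_{i=0}^{r-1}f(c^{-p^i}T)\pmod{T^h},\label{eq:prod}\\
 \lambda_j\Tr(b^{-j})=\lambda_j\Tr(c^{-j})\qquad(1\le j<h).\label{eq:traces}
\end{gather}
\end{proposition}
\begin{proof}
Let $H_n(b)$ be the coefficient of $T^n$ on the left of~\eqref{eq:prod}. For $0\le n<h$, the terms~\eqref{eq:digits} with $\sum j_i=n$ contribute $\pi^{B+dn}A_n(b)$ to~\eqref{eq:gauss}, where $A_n(b)\in\Z_q$ by~\eqref{eq:stick}. For such a term, $b^m=\Nm(b)^h\prod_ib^{-j_ip^i}$ and $\chi^d(-1)=(-1)^{d(rh+n)}$. Since $h\equiv-\nu/d\pmod p$, we have $h!/(h-j)!\equiv(-1)^j(\nu/d)_j$. Therefore
\[
 A_n(b)\equiv\frac{(-1)^{d(rh+1)}}{\bigl(h!^d(\nu-1)!^2\bigr)^r}\,\Nm(b)^hH_n(b)\pmod p.
\]
Subtracting the expansions for $b$ and $c$ and using Lemma~\ref{lem:carry}, we obtain
\[
 v\Bigl(\sum_{n<h}\pi^{dn}\bigl(A_n(b)-A_n(c)\bigr)\Bigr)\ge dh-1.
\]
Suppose that $A_n(b)-A_n(c)$ is a unit for some $n<h$, and take the least such $n$. The earlier terms are divisible by $p$, so the sum has valuation $dn\le dh-d<dh-1$. This is a contradiction. Thus $\Nm(b)^hH_n(b)=\Nm(c)^hH_n(c)$ for all $n<h$. The case $n=0$ gives the assertion on norms, the others give~\eqref{eq:prod}, and taking logarithms gives~\eqref{eq:traces}.
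\end{proof}

\section{Hypergeometric sheaves and tensor induction}\label{sec:sheaves}
In this section we assume that $p>(2D^{2r}+1)^2$. We fix a prime $\ell\ne p$ and an isomorphism $\overline\Q_\ell\cong\C$.

\begin{lemma}\label{lem:sheaf}
There is a geometrically irreducible lisse sheaf $\cH$ of rank $D$ on $\Gm/\F_p$, pure of weight zero, with the following properties.
\begin{enumerate}
\item $\IK_{d-1}(q,b)=\IK_{d-1}(q,c)$ if and only if $\cH$ has the same trace at the $\F_q$-points $1/b$ and $1/c$.
\item $\cH$ is tame at $0$, with one Jordan block of size two for each nontrivial character of order dividing $d$.
\item At $\infty$, it is the sum of a unipotent Jordan block $U$ of size $d-2$ and a totally wild representation of rank $d$ and Swan conductor one.
\item Geometrically, $\cH$ is not induced from a proper subgroup.
\end{enumerate}
\end{lemma}
\begin{proof}
Substituting $y_i=xx'x_i$ and summing over $x,x'\in\F_q^\times$ shows that
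\[
 \sum_{b(xx')^d=y_1\cdots y_d}\psi(x+x'-y_1-\cdots-y_d)=q\IK_{d-1}(q,b)+(q-1)^{d-1}.
\]
As a function of $1/b$, the left side is, up to sign, the trace function of a mixed complex over $\F_p$. This complex is the multiplicative $!$-convolution of two copies of $[d]_*\cL_\psi$ and $d$ copies of $\mathrm{inv}^*\cL_{\overline\psi}$.

Geometrically, $[d]_*\cL_\psi$ is a multiplicative translate of the Kloosterman sheaf formed with all characters of order dividing $d$ \cite[5.6.2]{GKM}. The convolution is therefore a translate of a hypergeometric complex of type $(2d,d)$. Its upper characters are those of order dividing $d$, each taken twice, and its lower characters are trivial. By~\cite[8.4.10]{ESDE}, its geometric constituents are two constant sheaves and the hypergeometric sheaf of type $(D,d-2)$ obtained by cancelling two trivial characters. The latter is irreducible, with local monodromy (2) and (3), by~\cite[8.4.2]{ESDE}.

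Being the only nonconstant geometric constituent, this sheaf descends to a constituent over $\F_p$, which is pure by~\cite[3.4.1]{De}. We twist it to weight zero. The other constituents have constant trace functions on $\F_q^\times$, which gives~(1).

Finally, a connected \'etale cover of $\Gm$ of degree at most $D<p$ is tame, hence a Kummer cover. If $\cH$ were induced from one, the set of characters in~(2) would be stable under multiplication by a nontrivial character. It is not.
\end{proof}

Let $\cG_z$ be the pullback of $\cH$ by $t\mapsto zt^d$, and let $I^w$ be the wild inertia group at $t=\infty$. We say that a vector has \emph{label} $\beta\in\overline\F_p$ if $I^w$ acts on it through $\cL_{\psi(\beta t)}$. Labels add in tensor products. By~(3) and~\cite[1.14]{GKM}, there is a constant $\delta\ne0$ such that $\cG_z$ is the sum of $U$, with label $0$, and of $d$ lines whose labels are the roots of $\beta^d=\delta z$.

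Let $\cF_b$ be the tensor induction of $\cG_{1/b}$ from $\Gm/\F_q$ to $\Gm/\F_p$; see~\cite[\S\S10.3--10.5]{ESDE}. It is pure of weight zero and rank $D^r$, and geometrically
\[
 \cF_b\cong\cG_{z_0}\otimes\cdots\otimes\cG_{z_{r-1}},\qquad z_i=b^{-p^i}.
\]
Its trace at $t\in\F_p^\times$ is the trace of $\cH$ at the $\F_q$-point $t^d/b$.

\begin{lemma}\label{lem:common}
Suppose that $\IK_{d-1}(q,b)=\IK_{d-1}(q,c)$. Let $\cR\subset\cF_b$ be a lisse subsheaf that is geometrically irreducible and has geometric multiplicity one. Then $\cR$ occurs geometrically in $\cF_c$.
\end{lemma}
\begin{proof}
By~\eqref{eq:sym}, the sheaves $\cF_b\otimes\cR^\vee$ and $\cF_c\otimes\cR^\vee$ have the same traces on $\F_p^\times$. Both are geometrically semisimple and tame at $0$, with slopes at most one at $\infty$ and rank at most $D^{2r}$. If $\cR$ does not occur in $\cF_c$, their groups $H_c^2$ have dimensions $1$ and $0$. By the Euler--Poincar\'e formula, their groups $H^1_c$ have dimensions at most $D^{2r}+1$ and $D^{2r}$. The trace formula and Deligne's bound~\cite{De} then give $p\le(2D^{2r}+1)\sqrt p$, contrary to our assumption.
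\end{proof}

\begin{proposition}\label{prop:ladic}
If $p>(2D^{2r}+1)^2$, then $\cX_d(q)$ is empty.
\end{proposition}
\begin{proof}
Suppose that $\IK_{d-1}(q,b)=\IK_{d-1}(q,c)$. Let $\Gamma$ be the geometric monodromy group of $\bigoplus_z\cG_z$, where $z$ runs over the conjugates of $1/b$ and $1/c$. Its identity component $\Gamma^0$ is semisimple~\cite{De}.

\emph{The case $d\ge4$.} Put $n=d-3\ge1$. Let $N\in\Lie\Gamma$ be the logarithm of the unipotent part of inertia at $\infty$. It kills the wild part of each $\cG_z$, and $N^nU$ is a line, spanned in $\cG_{z_i}$ by a vector $v_i$. On $\cF_b$, the operator $N^{rn}$ has rank one, with image spanned by $v=v_0\otimes\cdots\otimes v_{r-1}$. So exactly one geometrically irreducible summand $\cR$ of $\cF_b$ has $N^{rn}\ne0$. It contains $v$, has multiplicity one, and is stable under Frobenius. By Lemma~\ref{lem:common}, it occurs in $\cF_c$.

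Let $\fg$ be the image of $\Lie\Gamma$ acting on $\cG_{z_0}$. Write $\fg=\fg_0\oplus\fg'$, where $\fg_0$ has label $0$ and $\fg'$ is spanned by the vectors with nonzero labels. We claim that $\fg'v_0\ne0$. The algebra $\fg_0$ is reductive, so $N$ lies in a subalgebra $\mathfrak{sl}_2\subset\fg_0$. This subalgebra normalizes $\fg'$ and acts irreducibly on $U$. If $\fg'v_0=0$, it follows that $\fg'U=0$, so $U$ is an irreducible $\fg$-submodule. Since $N$ kills the quotient but not $U$, the submodule $U$ is a proper isotypic component. By Clifford's theorem $\cH$ is then induced, contrary to Lemma~\ref{lem:sheaf}.

Hence some $X\in\Lie\Gamma$ with a label $\beta\ne0$ satisfies $Xv_0\ne0$. In particular $\beta^d=\delta/b$. Each $Xv_i$ lies in the wild part of $\cG_{z_i}$. Therefore
\[
 Xv=\sum_iv_0\otimes\cdots\otimes Xv_i\otimes\cdots\otimes v_{r-1}
\]
is a nonzero vector of $\cR$ with label $\beta$. It lies in $N^{(r-1)n}\cF_b$, and so in $N^{(r-1)n}\cR$, as $\cR$ is a direct summand. Thus $N^{(r-1)n}\cF_c$ contains a nonzero vector with label $\beta$. But $N^{(r-1)n}$ kills every tensor with two or more wild factors. It follows that $\beta^d=\delta c^{-p^j}$ for some $j$, and so $b=c^{p^j}$.

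\emph{The case $d\le3$.} The labels of $\cG_z$ have sum zero, and $p\nmid D$. So if $\cG_z\otimes\cL$ is isomorphic to $\cG_{z'}$ or to $\cG_{z'}^\vee$, with $\cL$ of rank one, then $\cL$ has label $0$. In the first case $z=z'$, and in the second $z=(-1)^dz'$.

By (2) and (4) of Lemma~\ref{lem:sheaf}, the connected monodromy group of $\cH$ is nontrivial and acts isotypically. For $d=2$ it is therefore $\mathrm{SL}_2$. For $d=3$ it is $\mathrm{SL}_4$, $\mathrm{Sp}_4$, $\mathrm{SO}_4$, or $\mathrm{SL}_2$ acting by $\mathrm{Sym}^3$ or by two copies of the standard representation. Except for $\mathrm{SL}_4$, the normalizer preserves a nondegenerate bilinear form up to scalars, and the previous paragraph would give $z=-z$. So the group is $\mathrm{SL}_D$ in both cases.

Consequently the highest weight $\varpi_z$ of $\Gamma^0$ on $\cG_z$ is fundamental. If $\varpi_z=\varpi_{z'}$, then $\cG_z$ and $\cG_{z'}$ differ by a twist, so $z=z'$. The weights $\varpi_z$ are thus linearly independent.

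Let $\cR\subset\cF_b$ be the irreducible $\Gamma^0$-constituent of highest weight $\Lambda_b=\sum_i\varpi_{z_i}$. It has multiplicity one. It is the span of the pure tensors that are eigenvectors for some Borel subgroup of $\Gamma^0$, so it is stable under the arithmetic fundamental group. Lemma~\ref{lem:common} gives $\Lambda_b\le\Lambda_c$ in the dominance order. By symmetry $\Lambda_b=\Lambda_c$, and hence $b$ and $c$ are conjugate.
\end{proof}

\section{A zero estimate in characteristic \texorpdfstring{$p$}{p}}\label{sec:zero}
Fix $\nu$; as it takes finitely many values, all constants may be chosen independent of it. The series~\eqref{eq:f} satisfies $P(\theta)f=TQ(\theta)f$, where
\[
 P(x)=\prod_{l=1}^{d-1}\Bigl(x-\frac{l-\nu}d\Bigr)^2,\qquad
 Q(x)=d^{-2d}\Bigl(x+\frac\nu d\Bigr)^{d-2}.
\]
Let $k$ be an algebraically closed field, of characteristic zero or of characteristic $p=dh+\nu>d$. For $z\in k^\times$, let $M_z$ be the free $k[T]$-module with basis $e_0,\ldots,e_{D-1}$. We give it the operator $\nabla$ determined by $\nabla(gv)=\theta(g)v+g\nabla v$ and
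\[
 \nabla e_j=e_{j+1}\quad(j<D-1),\qquad P(\nabla)e_0=zTQ(\nabla)e_0.
\]
The matrix of $\nabla$ is $A+zTE$, with $A$ and $E$ constant. The companion matrix $A$ has eigenvalues $(l-\nu)/d$, and its nilpotent part $J$ is nonzero with $J^2=0$. The $k[T]$-linear map
\[
 \phi(e_j)=\theta^j\bigl(f(zT)\bigr)
\]
satisfies $\phi\nabla=\theta\phi$. It takes values in $k[[T]]$ in characteristic zero, and in $k[T]/(T^h)$ in characteristic $p$. Let $\cE_z=\operatorname{End}(M_z)$, with the operator $X\mapsto[\nabla,X]$, and put $\cE(z)=\cE_1\oplus\cE_{-1}\oplus\cE_z$.

By a \emph{subspace} of such a module $M$ we mean a $k(T)$-subspace $W$ of $M\otimes k(T)$. It is \emph{stable} if $\nabla W\subset W$. Its \emph{fibre} $W(0)$ is the image of $W\cap M$ in $M/TM$. Its \emph{height} is the degree of its Pl\"ucker vector, scaled to have coprime polynomial coordinates. A subspace of height $H$ is spanned by vectors, and cut out by linear forms, with polynomial coefficients of degree at most $H$. Conversely, either property implies that the height is at most $H\operatorname{rank}M$.

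We also need the formal structure at infinity. Put $T=t^d$. The equation for $f$ has $d$ formal solutions $e^{\zeta t/d}t^\gamma(1+O(1/t))$, one for each $\zeta\in\mu_d$, and comparison of the two leading coefficients shows that $\gamma\in\Q$. The remaining $d-2$ solutions are regular singular, with exponent the rational root of $Q$. Hence $M_1\otimes\overline\Q((1/t))$ has a basis in which
\begin{equation}\label{eq:formal}
 d\cdot\nabla=t\frac{\mathrm d}{\mathrm dt}+tS+R+O(1/t).
\end{equation}
Here $S$ is diagonal, and $R$ is a constant matrix that commutes with $S$ and has rational eigenvalues. After truncation, the change of basis has Laurent polynomial entries, so~\eqref{eq:formal} also holds in characteristic $p>C$. The corresponding form for $M_z$ is obtained by replacing $t$ with $\beta t$, where $\beta^d=z$.

\subsection{Characteristic zero}
\begin{lemma}\label{lem:galois}
There is a perfect Lie subalgebra $\fg$ of $(\cE_1\oplus\cE_{-1})\otimes\Q(T)$ with the following properties.
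\begin{enumerate}
\item For each $a\in\{0,1\}$, it contains an element $X^{(a)}=(X',X'')$ with entries in $\Z[T]$ such that
\[
 X''e_0=X''e_1=0,\qquad X'e_{1-a}=0,\qquad\phi(X'e_a)\ne0.
\]
\item For $k=\C$ and $z\ne0,\pm1$, every stable subspace $\fp$ of $\cE(z)$ with $(J,J,J)\in\fp(0)$ contains $\fg\oplus0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work over $\C$. No root of $P$ is congruent modulo $\Z$ to a root of $Q$, and the roots of $P$ modulo $\Z$ are not stable under a nonzero translation. Thus $M_z$ is an irreducible hypergeometric module of type $(D,d-2)$ that is not Kummer induced. Its determinant has finite order, since $E$ has trace zero.

By Katz's theorem~\cite[Theorem~3.6]{ESDE}, the Lie algebra $\fg_z$ of its differential Galois group acts irreducibly. It is $\mathfrak{sl}_D$ for odd $d$, and one of $\mathfrak{sl}_D$, $\mathfrak{sp}_D$, $\mathfrak{so}_D$ for even $d$. The exceptions in that theorem require $d=6$ and $7\le D\le9$, so they do not arise. As $D=4$ only for $d=3$, the algebra $\fg_z$ is simple. We identify these Lie algebras with the corresponding stable subspaces of endomorphisms.

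Call $z$ and $z'$ \emph{linked} if the Lie algebra attached to $M_z\oplus M_{z'}$ is smaller than $\fg_z\times\fg_{z'}$. It is then the graph of an isomorphism, so $\fg_z\cong\fg_{z'}$ as differential modules. The exponential factors of $\fg_z$ at infinity are $e^{\beta\sigma t}$, where $\beta^d=z$ and $\sigma$ runs over a finite set $\Sigma\subset\Q(\mu_d)$ independent of $z$. Some $\sigma$ is nonzero, since otherwise the exponential torus would commute with $\fg_z$ and act on $M_z$ by scalars. For linked $z,z'$ we have $\beta\Sigma=\beta'\Sigma$, so $\beta'/\beta$ is a root of unity in $\Q(\mu_d)$. Hence $z'=z$, or $d$ is odd and $z'=-z$.

Let $\fg$ be the Lie algebra attached to $M_1\oplus M_{-1}$; it is semisimple. For $z\ne0,\pm1$, the Lie algebra attached to $M_1\oplus M_{-1}\oplus M_z$ is $\fg\times\fg_z$, because $z$ is linked to neither $1$ nor $-1$.

The operator $\operatorname{ad}A$ has no nonzero integer eigenvalue. So $(J,J,J)$ extends uniquely to a horizontal power series section of $\cE(z)$, and this section lies in $\fp$ whenever $(J,J,J)\in\fp(0)$. Up to a nonzero scalar, it is the logarithm of the unipotent part of the monodromy at $0$. It thus belongs to $\fg\times\fg_z$ and has a nonzero component in every simple ideal. A stable subspace corresponds to a representation of the Galois group, so $\fp$ contains the ideal generated by this element, which is all of $\fg\times\fg_z$. This proves~(2). The same argument shows that $\fg$ is the smallest stable subspace whose fibre contains $(J,J)$. It is therefore defined over $\Q(T)$.

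In~(1), the map $\phi$ is injective because $M_1$ is irreducible. So we need only $X'e_a\ne0$. The existence of $X^{(a)}$ is then a condition on the ranks of two linear systems, and we may check it over an extension of $\C(T)$ that splits $\fg$.

If $1$ and $-1$ are not linked, take $X''=0$. Each of the classical algebras above has an element killing one of two given independent vectors and not the other.

If they are linked, then $d$ is odd, $D\ge4$ and $\fg\cong\mathfrak{sl}_D$. The two representations are not isomorphic on the connected Galois group, since that group contains the exponential torus and $-\mu_d\ne\mu_d$. Hence they are dual, and $X''$ is minus the transpose of $X'$. Take $X'=v\otimes\xi$, where the linear form $\xi$ satisfies $\xi(e_a)=1$ and $\xi(e_{1-a})=0$. Choose $v\ne0$ killed by $\xi$ and by the two linear forms corresponding to $e_0,e_1\in M_{-1}$. This is possible as $D\ge4$.
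\end{proof}

Fix a basis of $\fg$ with entries in $\Z[T]$. For $p>C$, its reduction spans a perfect Lie algebra over $k(T)$, again denoted by $\fg$, which contains the reductions of $X^{(0)}$ and $X^{(1)}$. Moreover $\phi(X'e_a)$ remains nonzero, with the same order at $T=0$ as in characteristic zero.

\subsection{Reduction modulo \texorpdfstring{$p$}{p}}
From now on $k$ has characteristic $p$.

\begin{lemma}\label{lem:transfer}
There is a constant $C_0$ such that the following holds for $p>C_0$ and $z\in k\setminus\{0,\pm1\}$. Every stable subspace $\fp$ of $\cE(z)$ of height less than $p/C_0$, with $(J,J,J)\in\fp(0)$, contains $\fg\oplus0$.
\end{lemma}
\begin{proof}
We first show that the height $H$ of $\fp$ is bounded. Let $v$ be its Pl\"ucker vector, with coprime coordinates. Then $\nabla v=\mu v$ for some $\mu\in k[T]$, and $\mu(0)$ is an eigenvalue of the residue at $0$ on an exterior power of $\cE(z)$. So $\mu(0)$ is the reduction of one of finitely many rational numbers.

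The same exterior power has a basis at infinity in which~\eqref{eq:formal} holds. In it $S$ is diagonal, $R$ commutes with $S$, and the eigenvalues of $R$ are reductions of finitely many rational numbers independent of $p$ and $z$. In this basis write
\[
 v=t^n(v_0+v_1t^{-1}+\cdots),\qquad v_0\ne0,\qquad|n-dH|\le C.
\]
By~\eqref{eq:formal}, $\mu$ has degree at most one in $t$. As $T=t^d$ and $d\ge2$, it is constant. The two leading coefficients of the equation $\nabla v=\mu v$ give
\[
 Sv_0=0,\qquad Sv_1+(n+R-d\mu)v_0=0.
\]
In the second equation, the first term lies in the image of $S$ and the other in its kernel. So both vanish. Hence $n$ is congruent modulo $p$ to one of finitely many rational numbers, and either $|n|\le C$ or $|n|\ge p/C$. For $C_0$ large, it follows that $H\le H_0$, with $H_0$ depending only on $d$.

For subspaces of height at most $H_0$, the assertion of the lemma is a single first-order sentence in the language of rings, quantified over $z$ and the coefficients of $v$. It holds over $\C$ by Lemma~\ref{lem:galois}. By the Lefschetz principle, it holds over every algebraically closed field of sufficiently large characteristic.
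\end{proof}

For an integer $j\ge0$, let $L_j=k[T]\epsilon_j$, with $\nabla\epsilon_j=j\epsilon_j$ and $\phi(\epsilon_j)=T^j$. Consider a finite direct sum $\cM$ of modules of the form $M_z\otimes M_{z'}\otimes\cdots\otimes L_j$, where the parameters $z,z',\ldots$ lie in a finite set $Z\subset k^\times$. We extend $\phi$ to $\cM$, multiplicatively on tensor products and additively on sums. A tuple of endomorphisms $X_z$ acts on $\cM$ by the Leibniz rule, with $X_z$ acting on every factor equal to $M_z$. In particular $X^{(a)}$ acts through the factors $M_1$ and $M_{-1}$.

\begin{proposition}\label{prop:key}
There is a constant $C$ with the following property. Let $\cM$ have rank $n$, let $\#Z=m\ge1$, and let $Cmn^2\le N\le h$. If $w\in\cM$ has constant coordinates and $\phi(w)\equiv0\pmod{T^N}$, then
\[
 \phi(X^{(a)}w)\equiv0\pmod{T^{N-n^2}}\qquad(a=0,1).
\]
\end{proposition}
\begin{proof}
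We may enlarge $Z$ so that it contains $1$, $-1$ and a third element. Let $W$ be the smallest stable subspace containing $w$. It has a basis $w,\nabla w,\ldots,\nabla^{n'-1}w$ with $n'\le n$, and $\nabla^iw$ has degree at most $i$. The maximal minors of this basis thus have degree at most $n^2$. Choose a nonzero one, $\Delta$. For $v\in W\cap\cM$, Cramer's rule shows that $\Delta v$ is a $k[T]$-linear combination of the $\nabla^iw$. Therefore
\begin{equation}\label{eq:vanish}
 \phi(v)\equiv0\pmod{T^{N-n^2}}\qquad(v\in W\cap\cM).
\end{equation}

Let $\fh$ be the subspace of $\bigoplus_{z\in Z}\cE_z$ consisting of the tuples that preserve $W$. It is a stable Lie subalgebra. Since $W$ has height at most $n^2$, the space $\fh$ is cut out by linear forms of degree at most $2n^2$. So for $z\in Z\setminus\{\pm1\}$, its projection $\fp_z$ to $\cE(z)$ is a stable subspace of height at most $6D^4n^2\#Z$. If $C$ is large, this is less than $p/C_0$, and $p>C_0$.

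The $p$-curvature $\Psi_z=\nabla^p-\nabla$ is a $k[T]$-linear endomorphism of $M_z$. Its value at $T=0$ is $A^p-A=-J$. The operator $\nabla^p-\nabla$ obeys the Leibniz rule on tensor products and vanishes on $L_j$. Hence on $\cM$ it coincides with the action of $(\Psi_z)_{z\in Z}$. It preserves $W$, so $(\Psi_z)\in\fh$ and $(J,J,J)\in\fp_z(0)$. By Lemma~\ref{lem:transfer}, $\fp_z$ contains $\fg\oplus0$.

We finish with the commutator argument of Ribet~\cite{Ribet}. For each $z\ne\pm1$, the ideal $\{X\in\fh:X_z=0\}$ has projection to $\cE_1\oplus\cE_{-1}$ containing $\fg$. If two ideals of $\fh$ have this property, then so does their commutator, because $\fg$ is perfect, and hence so does their intersection. Intersecting over all $z\ne\pm1$ gives $\fg\oplus0\subset\fh$. Thus $X^{(a)}w\in W\cap\cM$, and~\eqref{eq:vanish} applies.
\end{proof}

\begin{corollary}\label{cor:prod}
Let $x_1,\ldots,x_r,y_1,\ldots,y_r\in k^\times$. If $h\ge CrD^{2r}$ and $\prod_if(x_iT)\equiv\prod_if(y_iT)\pmod{T^h}$, then $x_1$ is one of the $y_i$.
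\end{corollary}
\begin{proof}
Rescale $T$ so that $x_1=1$, and suppose that no $y_i$ equals $1$. Apply Proposition~\ref{prop:key}, with $N=h$ and $n=2D^r$, to
\[
 \cM=\bigotimes_iM_{x_i}\oplus\bigotimes_iM_{y_i},\qquad w=(e_0^{\otimes r},-e_0^{\otimes r}).
\]
By Lemma~\ref{lem:galois}, $\phi(X^{(0)}w)=s\,\phi(X'e_0)\prod_{i>1}f(x_iT)$, where $s$ is the number of $i$ with $x_i=1$. Since $1\le s\le r<p$, this series has bounded order. For $C$ large, this contradicts the proposition.
\end{proof}

\begin{theorem}[Nonvanishing of logarithmic coefficients]\label{thm:sparse}
Let $z_1,\ldots,z_m\in k^\times$ be distinct, let $n_1,\ldots,n_m\in k^\times$, and let $N\le h$. Let $s$ be the number of integers $1\le j<N$ for which $\lambda_j\sum_in_iz_i^j\ne0$. Then
\[
 N\le Cm(s+1)^2D^{2m}.
\]
\end{theorem}
\begin{proof}
We may assume that $z_1=1$. Let $\mathcal S$ be the set of these $s$ integers, and put $\gamma_j=j\lambda_j\sum_in_iz_i^j$. Then
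\[
 \sum_in_i\frac{\theta(f(z_iT))}{f(z_iT)}\equiv\sum_{j\in\mathcal S}\gamma_jT^j\pmod{T^N}.
\]
In $M=\bigotimes_iM_{z_i}$, let $\mathbf e=e_0^{\otimes m}$, and let $\mathbf e_i$ be obtained from $\mathbf e$ by putting $e_1$ in the $i$th place. Take
\[
 \cM=\bigoplus_{j\in\mathcal S\cup\{0\}}M\otimes L_j,\qquad
 w=\sum_in_i\mathbf e_i\otimes\epsilon_0-\sum_{j\in\mathcal S}\gamma_j\,\mathbf e\otimes\epsilon_j.
\]
The rank of $\cM$ is $n=(s+1)D^m$, and $\phi(w)\equiv0\pmod{T^N}$. The element $X^{(1)}$ kills $\mathbf e$ and every $\mathbf e_i$ with $i>1$. Hence
\[
 \phi(X^{(1)}w)=n_1\phi(X'e_1)\prod_{i>1}f(z_iT),
\]
which has bounded order. By Proposition~\ref{prop:key}, this is impossible if $N>Cmn^2$ with $C$ large.
\end{proof}

\section{Power sums along a variety}\label{sec:dim}
Theorem~\ref{thm:sparse} is useful only when $m$ is small compared with $\log p$. The next lemma extracts a short relation from a long one that holds on a variety of large dimension. Regarding a Wronskian of $j$th powers as a polynomial in $j$ is an idea that appears in Reznick~\cite{Rez}, where it gives a quadratic bound on the number of bad exponents. Using several derivations, we obtain a bound linear in $m$ when $m/e$ is bounded.

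We use the theorem of Rado and Horn~\cite{Horn,Rado}. It states that a finite family of vectors splits into $L$ linearly independent subfamilies if, for every $t$, each subspace of dimension $t$ contains at most $Lt$ of its members.

\begin{lemma}\label{lem:split}
Let $K=\overline\F_p(z_1,\ldots,z_m)$ have transcendence degree $e\ge1$, with all $z_i\ne0$. Let $n_i\in\overline\F_p$, and put $L=\lfloor m/e\rfloor+1$. There is a nonempty set $I\subset\{1,\ldots,m\}$ with $\#I\le L$ such that the implication
\[
 \sum_{i=1}^mn_iz_i^j=0\quad\Longrightarrow\quad\sum_{i\in I}n_iz_i^j=0
\]
holds for all but at most $(2L+1)m$ integers $1\le j<p$.
\end{lemma}
\begin{proof}
The forms $\omega_i=\mathrm dz_i/z_i$ span the $e$-dimensional $K$-vector space $\Omega=\Omega_{K/\overline\F_p}$. Choose a subspace $F\subset\Omega$ that maximizes
\[
 \#\{i:\omega_i\in F\}-L\dim F.
\]
This quantity is nonnegative for $F=0$ and negative for $F=\Omega$. So $F\ne\Omega$, and some $\omega_i$ has nonzero image in $\Omega/F$. By maximality, a subspace of $\Omega/F$ of dimension $t$ contains at most $Lt$ of the nonzero images, counted with multiplicity. These images therefore split into $L$ linearly independent families.

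Let $\eta_1,\ldots,\eta_g$ be the distinct images of the $\omega_i$, possibly including $0$, and let $I_a$ be the set of indices with image $\eta_a$. Then $\#I_a\le L$ whenever $\eta_a\ne0$. Let $\partial_1,\ldots,\partial_u$ be a basis of the derivations of $K$ that annihilate $F$. We identify $\eta_a$ with the point $(\partial_lz_i/z_i)_l$ of $K^u$, for any $i\in I_a$.

A linearly independent set of points is the common zero set of polynomials of degree at most two, as one sees by moving it to a set of coordinate vectors. Multiplying $L$ such polynomials, and one linear form to account for $0$, we find for each $a$ a polynomial of degree at most $2L+1$ that vanishes at every $\eta_{a'}$ except $\eta_a$. Hence there are multi-indices $\alpha_1,\ldots,\alpha_g$ with $|\alpha_l|\le2L+1$ and $\det(\eta_a^{\alpha_l})_{l,a}\ne0$.

Put $\partial^\alpha=\partial_1^{\alpha(1)}\cdots\partial_u^{\alpha(u)}$. By induction on $|\alpha|$,
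\[
 \partial^\alpha z_i^j=\Pi_{\alpha,a}(j)\,z_i^j\qquad(i\in I_a),
\]
where $\Pi_{\alpha,a}\in K[x]$ has degree at most $|\alpha|$ and its coefficient of $x^{|\alpha|}$ is $\eta_a^\alpha$. Thus $\det(\Pi_{\alpha_l,a}(x))_{l,a}$ is a nonzero polynomial of degree at most $(2L+1)m$. Suppose that $j$ is not one of its roots and that $\sum_in_iz_i^j=0$. Applying the operators $\partial^{\alpha_l}$ gives a nonsingular linear system for the $g$ sums $\sum_{i\in I_a}n_iz_i^j$, so all of them vanish. Take $I=I_a$ for any $a$ with $\eta_a\ne0$.
\end{proof}

\begin{proposition}\label{prop:dim}
There is a constant $C_1\ge2$, depending only on $d$, with the following property. Let $Y\subset\mathbb A^m$ be an irreducible variety over $\overline\F_p$ of dimension $e\ge1$, containing a point with distinct nonzero coordinates. Let $n_1,\ldots,n_m\in\overline\F_p^\times$, and suppose that $m^2C_1^{m/e}\le N\le h$. Then, for some $1\le j<N$, the polynomial $\lambda_j\sum_in_iz_i^j$ does not vanish identically on $Y$.
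\end{proposition}
\begin{proof}
The coordinate functions $z_i$ are distinct nonzero elements of the function field $K$ of $Y$. Suppose that all the polynomials in question vanish on $Y$, and take $I$ and $L$ from Lemma~\ref{lem:split}. Then $\lambda_j\sum_{i\in I}n_iz_i^j\ne0$ for at most $(2L+1)m$ integers $j<N$. Theorem~\ref{thm:sparse}, applied over the algebraic closure of $K$, gives
\[
 N\le CL\bigl((2L+1)m+1\bigr)^2D^{2L}.
\]
Since $L\le2m/e$, the right side is less than $m^2C_1^{m/e}$ if $C_1$ is large.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}
We first check~\eqref{eq:degree} for $b\notin\cX_d(q)$, following~\cite{KRV,Ky}. By~\eqref{eq:sym}, $\sigma_a$ fixes $\IK_{d-1}(q,b)$ exactly when $a^{-d}b$ is conjugate to $b$. The minimal polynomial of $a^{-d}b$ has coefficients $a^{-dj}c_j$, so this happens exactly when $a^{dg_b}=1$. The stabilizer thus has order $\gcd(dg_b,p-1)$, as required.

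\subsection{Complete distinctness}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
By~\eqref{eq:sym} and the previous paragraph, it suffices to show that $\cX_d(q)$ is empty. Under (a), this is Proposition~\ref{prop:ladic}. Under (b), with $C_d$ large, we have $h\ge CrD^{2r}$. If two sums are equal, then~\eqref{eq:prod} holds, and Corollary~\ref{cor:prod} shows that $b^{-1}$ is a conjugate of $c^{-1}$.
\end{proof}

\subsection{Exceptional parameters}
\begin{proof}[Proof of Theorem~\ref{thm:most}]
If $p\le\max(d,r)$, both bounds follow from $\#\cX_d(q)<p^r$. Assume therefore that $p>\max(d,r)$.

Fix divisors $r_1,r_2$ of $r$, and put $m=r_1+r_2\le2r$. Consider the nonconjugate pairs $b,c\in\F_q^\times$ of degrees $r_1,r_2$ over $\F_p$ that have equal sums. Let $V\subset\mathbb A^m$ be the set of tuples formed by an ordering of the conjugates of $b^{-1}$, followed by an ordering of the conjugates of $c^{-1}$. Every point of $V$ has distinct nonzero coordinates. The number of parameters $b$ that occur is at most
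\begin{equation}\label{eq:orbits}
 \frac{r\,\#V}{r_1!\,r_2!}.
\end{equation}

Say that $\delta_e$ is \emph{admissible} if, for every irreducible variety $Y$ of dimension $e$ that meets $V$, some polynomial of degree at most $\delta_e$ vanishes on $V$ but not on $Y$. If $\delta_1,\ldots,\delta_m$ are admissible, then
\begin{equation}\label{eq:bezout}
 \#V\le\delta_1\cdots\delta_m.
\end{equation}
Indeed, start with $\mathbb A^m$, and at each step intersect every component that meets $V$ with such a hypersurface. The dimension drops from $e$ to $e-1$, and by B\'ezout's theorem the total degree is multiplied by at most $\delta_e$.

There are two sources of admissible values. First, $\delta_e=rp$ is always admissible. The elementary symmetric functions $\sigma$ of the two blocks of variables define a finite morphism, so one of them is nonconstant on $Y$. Then $\sigma^p-\sigma$ vanishes on $V$ but not on $Y$.

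Second, an integer $N$ is an admissible $\delta_e$ whenever $m^2C_1^{m/e}\le N\le h$. To see this, put $n_i=r/r_1$ on the first block and $n_i=-r/r_2$ on the second. These weights are nonzero modulo $p$. By~\eqref{eq:traces}, $\lambda_j\sum_in_iz_i^j$ vanishes on $V$ for $1\le j<h$, and Proposition~\ref{prop:dim} applies.

For the first bound in~\eqref{eq:most}, put $\tau=\sqrt{\log p}\ge1$ and $N=\lceil4r^2C_1^\tau\rceil$. If $N>h$, then $p<dN$, and
\[
 \#\cX_d(q)<(dN)^r\le r^{2r}\exp(Cr\tau).
\]
If $N\le h$, take $\delta_e=N$ for $e\ge m/\tau$ and $\delta_e=rp\le p^2$ for $e<m/\tau$. Then~\eqref{eq:bezout} gives
\[
 \#V\le N^mp^{2m/\tau}\le N^{r_1+r_2}\exp(4r\tau).
\]
Since $N\ge r$, we have $N^{r_i}/r_i!\le N^r/r!\le(3N/r)^r$. Summing~\eqref{eq:orbits} over the at most $r^2$ choices of $(r_1,r_2)$, we obtain
\[
 \#\cX_d(q)\le r^3(3N/r)^{2r}\exp(4r\tau)\le r^{2r}\exp(Cr\tau).
\]

For the second bound, put $N_e=\lceil m^2C_1^{m/e}\rceil$. If $N_e\le h$, then $N_e$ is admissible. Otherwise $rp<rdN_e$. In either case $\delta_e=rdN_e$ is admissible, and so
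\[
 \#V\le(2rdm^2)^m\,C_1^{m(1+\log m)}\le r^{Cr}.
\]
Summing~\eqref{eq:orbits} again completes the proof.
\end{proof}

\section{Consequences}\label{sec:cons}
In the polynomial range, the number of values is asymptotically as large as Frobenius invariance allows.

\begin{corollary}
Fix $d\ge2$ and $\varepsilon>0$. As $p\to\infty$, uniformly for $r\ge2$ with $r^{2+\varepsilon}\le p$,
\[
 \#\{\IK_{d-1}(q,b):b\in\F_q^\times\}=(1+o(1))\frac qr.
\]
\end{corollary}
\begin{proof}
There are $q/r+O(\sqrt q)$ Frobenius orbits, and orbits outside $\cX_d(q)$ have distinct values. By Theorem~\ref{thm:most}, $\#\cX_d(q)\le q^{2/(2+\varepsilon)+o(1)}$, while $r=q^{o(1)}$.
\end{proof}

Proposition~\ref{prop:traces} also gives a criterion in the linear range, valid in every residue class. For $r=2$ and $\nu=1$, part~(1) is the distinctness statement of~\cite[Theorem~1.1]{Ky}.

\begin{corollary}
The set $\cX_d(q)$ is empty in each of the following cases.
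\begin{enumerate}
\item $p>d(r+1)$, and $\lambda_1,\ldots,\lambda_r$ are nonzero modulo $p$.
\item $p>dr$, $\gcd(h,p-1)=1$, and $\lambda_1,\ldots,\lambda_{r-1}$ are nonzero modulo $p$.
\end{enumerate}
In particular, $\cX_d(p^2)$ is empty for every prime $p>2d$ with $p\equiv2\pmod d$.
\end{corollary}
\begin{proof}
In case (1), the sum determines $\Tr(b^{-j})$ for $1\le j\le r$. In case (2), it determines these traces for $j<r$, together with $\Nm(b)$. Since $p>r$, Newton's identities recover the characteristic polynomial of $b^{-1}$ in both cases. For the last assertion, $p-1=dh+1$ is prime to $h$, and $\lambda_1=a_1$ is a $p$-adic unit.
\end{proof}

Finally, some information on degrees needs no relation at all between $p$ and $r$. Part~(1) below is the analogue of Wan's theorem~\cite{Wan} for classical sums with $\Tr(b)\ne0$.

\begin{corollary}
Let $r\ge1$ be arbitrary, and let $b\in\F_q^\times$.
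\begin{enumerate}
\item If $p>2d$ and $\Tr(b^{-1})\ne0$, then $\deg\IK_{d-1}(q,b)=(p-1)/\gcd(d,p-1)$.
\item If $p>d$, then $\deg\IK_{d-1}(q,b)$ is a multiple of $(p-1)/\gcd(r(\nu-1),p-1)$.
\end{enumerate}
In particular, if $p>d$, $p\equiv2\pmod d$ and $\gcd(r,p-1)=1$, then every $\IK_{d-1}(q,b)$ generates $\Q(\zeta_p)$.
\end{corollary}
\begin{proof}
Suppose that $\sigma_a$ fixes the sum, and apply Proposition~\ref{prop:traces} with $c=ba^{-d}$. In case (1) we have $h\ge2$ and $\lambda_1\ne0$, so $\Tr(b^{-1})=a^d\Tr(b^{-1})$ and $a^d=1$. The converse is clear from~\eqref{eq:sym}. In case (2), the relation between the norms gives $1=a^{-rdh}=a^{r(\nu-1)}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{De}
P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.
\bibitem{Fisher}
B. Fisher, \emph{Distinctness of Kloosterman sums}, in: $p$-adic Methods in Number Theory and Algebraic Geometry, Contemp. Math. \textbf{133}, Amer. Math. Soc., 1992, 81--102.
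\bibitem{FW}
L. Fu and D. Wan, \emph{The exotic inverted Kloosterman sum}, Int. Math. Res. Not. (2025), arXiv:2407.03599.
\bibitem{GK}
B. H. Gross and N. Koblitz, \emph{Gauss sums and the $p$-adic $\Gamma$-function}, Ann. of Math. (2) \textbf{109} (1979), 569--581.
\bibitem{Horn}
A. Horn, \emph{A characterization of unions of linearly independent sets}, J. London Math. Soc. \textbf{30} (1955), 494--496.
\bibitem{Kconj}
N. M. Katz, \emph{A conjecture in the arithmetic theory of differential equations}, Bull. Soc. Math. France \textbf{110} (1982), 203--239.
\bibitem{GKM}
N. M. Katz, \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Ann. of Math. Stud. \textbf{116}, Princeton Univ. Press, 1988.
\bibitem{ESDE}
N. M. Katz, \emph{Exponential Sums and Differential Equations}, Ann. of Math. Stud. \textbf{124}, Princeton Univ. Press, 1990.
\bibitem{Knote}
N. M. Katz, \emph{A note on exponential sums}, Finite Fields Appl. \textbf{1} (1995), 395--398.
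\bibitem{KRV}
K. Kononen, M. Rinta-aho and K. V\"a\"an\"anen, \emph{On the degree of a Kloosterman sum as an algebraic integer}, preprint, 2011, arXiv:1107.0188.
\bibitem{Ky}
D. Kyselov, \emph{Distinctness and algebraic degrees of inverted Kloosterman sums}, preprint, 2026, arXiv:2610.25443.
\bibitem{Lin}
X. Lin, \emph{Distinctness of the generalized $n$-dimensional Kloosterman sums}, preprint, 2026, arXiv:2607.04177.
\bibitem{LWfields}
X. Lin and D. Wan, \emph{On inverted Kloosterman sums over finite fields}, Math. Z. \textbf{306} (2024), article~60.
\bibitem{LWdegree}
X. Lin and D. Wan, \emph{On algebraic degrees of inverted Kloosterman sums}, Finite Fields Appl. \textbf{99} (2024), article~102477.
\bibitem{Rado}
R. Rado, \emph{A combinatorial theorem on vector spaces}, J. London Math. Soc. \textbf{37} (1962), 351--353.
\bibitem{Rez}
B. Reznick, \emph{Patterns of dependence among powers of polynomials}, arXiv:math/0106060.
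\bibitem{Ribet}
K. A. Ribet, \emph{Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. \textbf{98} (1976), 751--804.
\bibitem{Sh}
A. B. Shidlovskii, \emph{Transcendental Numbers}, de Gruyter, Berlin, 1989.
\bibitem{Wan}
D. Wan, \emph{Minimal polynomials and distinctness of Kloosterman sums}, Finite Fields Appl. \textbf{1} (1995), 189--203.
\bibitem{Wan26}
D. Wan, \emph{Nonvanishing of polynomial exponential sums over finite fields}, preprint, 2026, arXiv:2612.14141.
\end{thebibliography}
\end{document}
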